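\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=0.9in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\step}[1]{\par\smallskip\noindent\underline{\textit{#1}}\enspace}
\newcommand{\para}[1]{\par\smallskip\noindent\underline{#1}\enspace}
\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cB}{\mathcal B}
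\newcommand{\cV}{\mathcal V}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\sM}{\mathsf M}
\newcommand{\sG}{\mathsf G}
\newcommand{\sm}{\mathsf m}
\newcommand{\sg}{\mathsf g}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\la}{\langle v\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\title{Global Well-Posedness of the Landau Equation in Lipschitz Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Landau equation, $-3\le\gamma\le1$, in an arbitrary bounded Lipschitz domain with in-flow, diffuse reflection, or a measurable combination of the two. Initial and wall data close to a Maxwellian in a polynomially weighted $L^\infty$ norm generate a global solution, which is unique in the whole class of nonnegative weak solutions bounded in that norm. The data need not be continuous or compatible. Relaxation is exponential for every $\gamma$, the dependence on the data is Lipschitz uniformly in time, and a slightly non-isothermal wall has an attracting steady state. The main tool is a maximum principle in $L^\infty_xL^p_v$ for nearly diagonal kinetic systems, which needs no regularity of solutions at the boundary.
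\end{abstract}

\maketitle

\section{Introduction}

The Landau equation governs a plasma or gas in which grazing collisions dominate. Its well-posedness near equilibrium, in a container with in-flow or diffusely reflecting walls, was recently proved by Ouyang and Wu \cite{OW} and, for Coulomb interactions, by Kim and Seo \cite{KS}. Both works derive uniqueness from bounds on the velocity gradient up to the wall. These bounds call for a boundary of class at least $C^{1,1}$ and for regular, compatible data. We show that well-posedness holds without these requirements. Our result covers, for example, a polyhedral vessel with an inlet and a discontinuous wall temperature.

\subsection{Problem Formulation}

Let $\Om\subset\R^3$ be a bounded connected Lipschitz domain with outward normal $n$, and let $\cO:=\Om\times\R^3$. Fix $\gamma\in[-3,1]$. The density $F(t,x,v)\ge0$ solves
\begin{equation}\label{eq:L}
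YF=Q(F,F),\qquad F(0)=F_0,\qquad Y:=\partial_t+v\cdot\nabla_x .
\end{equation}
The collision operator is
\[
Q(G,u):=\dv_v(a_G\nabla_vu-b_Gu)=a_G:D_v^2u-c_Gu .
\]
Here $a_G,b_G,c_G$ are the velocity convolutions of $G$ with
\[
a(z)=|z|^{\gamma}(|z|^2I-z\otimes z),\qquad b(z)=-2|z|^\gamma z,\qquad c(z)=-2(\gamma+3)|z|^\gamma,
\]
except that $c=-8\pi\delta_0$ when $\gamma=-3$. Set $\mu:=(2\pi)^{-3/2}e^{-|v|^2/2}$ and $\cM:=\sqrt{2\pi}\,\mu$.

Let $\Sigma_\pm:=\{(x,v)\in\partial\Om\times\R^3:\pm n\cdot v>0\}$. We write $\tau F$ for the trace, $\tau_\pm F$ for its restrictions to $\Sigma_\pm$, and
\[
J[F](t,x):=\int_{n\cdot v>0}\tau F\,(n\cdot v)\,dv
\]
for the outgoing flux. Thus $J[\cM]=1$ and $\cM J[\mu]=\mu$. Fix a measurable function $\iota:\partial\Om\to[0,1]$. The wall law is
\begin{equation}\label{eq:wall}
\tau_-F=\sM\,J[F]+\sG,\qquad \sM=\iota\cM+\sm,\qquad \sG=(1-\iota)\mu+\sg,
\end{equation}
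where $\sm$ and $\sg$ are given small functions on $(0,\infty)\times\Sigma_-$. In-flow corresponds to $\iota=0$, $\sm=0$. Diffuse reflection at wall temperature $T_w(t,x)$ corresponds to $\iota=1$, $\sg=0$ and $\sM=(2\pi T_w^2)^{-1}e^{-|v|^2/(2T_w)}$. We call the container \emph{closed} if $\iota=1$ almost everywhere.

\subsection{Notation}

Put $\la:=(1+|v|^2)^{1/2}$ and fix
\begin{equation}\label{eq:k}
k>k_\gamma:=5+\gamma_++\gamma',\qquad \gamma':=(1+\tfrac\gamma2)_+ .
\end{equation}
The weight $\omega$ is either $\la^k$ or $e^{\kappa|v|^2}$ with $0<\kappa<\frac12$. We write $\|u\|_\omega:=\|\omega u\|_{L^\infty}$ and $\|u\|_k:=\|\la^ku\|_{L^\infty}$, the supremum being over all variables on which $u$ depends.

Differences of solutions are measured by
\[
|h|_X:=\|\la^mh\|_{L^p_v},\qquad \|h\|_X:=\sup_{x\in\Om}|h(x,\cdot)|_X ,
\]
where $m$ and $p<\infty$ are any numbers with
\begin{equation}\label{eq:mp}
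m>5+\gamma_+,\qquad p\ge4,\qquad p(k-\gamma'-m)\ge31,\qquad p(3+\gamma)>3\ \text{ if }\gamma>-3 .
\end{equation}
The norm $\|\cdot\|_X$ controls the mass, momentum and energy densities in $L^\infty(\Om)$.

Suprema are essential suprema, $\nabla$ and $\dv$ act in $v$, and integrals over $\Sigma_\pm$ use the measure $|n\cdot v|\,dS_x\,dv$. Constants may depend on $\Om,\gamma,\iota,\omega,k,m,p$. The letter $\delta$ denotes a small constant, which is decreased finitely many times. We fix a smooth radial cutoff $\chi_R(v)=\chi_1(v/R)$, equal to one on $B_R$ and supported in $B_{2R}$.

\subsection{Solution Classes and Kinetic Traces}

Let $\cH_T$ be the space of $u\in L^\infty((0,T)\times\cO)$ such that
\begin{equation}\label{eq:H}
Yu=\dv E+S\ \text{ in distributions},\qquad \nabla u,\,E,\,S\in L^2((0,T)\times\Om\times B_R)\ \text{ for all }R ,
\end{equation}
for some $E,S$. Let $\cH^k_T:=\{u\in\cH_T:\|u\|_k<\infty\}$. By Lemma~\ref{lem:green}, each $u\in\cH_T$ has a trace $\tau u$ and a value $u(t)$ at every $t\in[0,T]$.

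\begin{definition}
A \emph{weak solution} on $[0,T]$ is a nonnegative $F\in\cH_T^k$ that satisfies \eqref{eq:L} in distributions and \eqref{eq:wall} almost everywhere. It is \emph{global} if this holds for every $T$.
\end{definition}

\subsection{Main Results}

\begin{assumption}\label{ass}
The functions $F_0,\sM,\sG$ are measurable and nonnegative. If the container is closed, then $\sG=0$, $\int_{n\cdot v<0}\sM|n\cdot v|\,dv=1$ and $\int_\cO F_0=|\Om|$.
\end{assumption}

\begin{theorem}\label{thm}
There are $\eps_*,\lambda,C_*>0$ with the following property. If the data satisfy Assumption~\ref{ass} and
\begin{equation}\label{eq:small}
\|F_0-\mu\|_\omega+\|\sm\|_\omega+\|\sg\|_\omega\le\eps_*,
\end{equation}
then \eqref{eq:L}--\eqref{eq:wall} has a global weak solution $F$, locally H\"older continuous in $(0,\infty)\times\cO$. Moreover:
\begin{enumerate}
\item \textbf{Global estimate.} For all $t\ge0$,
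\begin{equation}\label{eq:decay}
\|F(t)-\mu\|_\omega\le C_*e^{-\lambda t}\|F_0-\mu\|_\omega+C_*\sup_{s<t}e^{-\lambda(t-s)}\big(\|\sm(s)\|_\omega+\|\sg(s)\|_\omega\big).
\end{equation}
\item \textbf{Uniqueness.} Every weak solution on an interval $[0,T]$ with the same data equals $F$. It is not assumed to be small.
\item \textbf{Dependence on the data.} If $\wt F$ is the solution for another such set of data, then for all $t\ge0$,
\begin{equation}\label{eq:lip}
\|F(t)-\wt F(t)\|_X\le C_*e^{-\lambda t}\|F_0-\wt F_0\|_k+C_*\sup_{s<t}e^{-\lambda(t-s)}\big(\|(\sM-\wt\sM)(s)\|_k+\|(\sG-\wt\sG)(s)\|_k\big).
\end{equation}
If a sequence of such data converges almost everywhere, the solutions converge in $C([0,T];L^2(\cO))$ for every $T$.
\end{enumerate}
\end{theorem}

\begin{corollary}[Steady states]\label{cor}
If, in addition, $\sM$ and $\sG$ do not depend on $t$, there is a time-independent weak solution $F_\infty$ with $\|F_\infty-\mu\|_\omega\le C_*(\|\sm\|_\omega+\|\sg\|_\omega)$, of mass $|\Om|$ if the container is closed. It is the only such solution with $\|F_\infty-\mu\|_\omega\le C_*\eps_*$, and
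\[
\|F(t)-F_\infty\|_X\le C_*e^{-\lambda t}\|F_0-F_\infty\|_k .
\]
\end{corollary}

This applies to every measurable wall temperature with $\|T_w-1\|_{L^\infty}$ small. For Coulomb interactions $k_\gamma=5$, the exponent above which $\|F\|_k<\infty$ implies finite energy.

\begin{remark}
The boundary regularity and second-order estimates of \cite{OW} depend on the smoothness of the domain and data, and we prove no counterpart of them. For small data satisfying the hypotheses of \cite{OW}, part (ii) shows that the two solutions agree. We do not treat a specular component in the wall law, and uniqueness for in-flow in arbitrary open sets remains open. The constants $\eps_*$, $\lambda$ and $C_*$ come from a compactness argument and are not explicit.
\end{remark}

\subsection{Background and Related Results}

\para{The Landau equation without a boundary.}
The perturbative theory begins with Guo \cite{G02}. See \cite{KGH} for an $L^2$--$L^\infty$ approach and \cite{CNY} for small data in a scaling-critical norm. For large data, uniqueness is proved in \cite{HST} for H\"older continuous data and in \cite{Wa} for uniformly continuous solutions.

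\para{Bounded domains.}
Specular reflection is treated in smooth domains in \cite{GHJO}, in a channel in \cite{DLSS}, and in unions of cubes in \cite{De}. Carrapatoso and Mischler \cite{CM} construct global weak solutions under Maxwell reflection in smooth domains, for small data in $\|\cdot\|_k$ with $k>8+\gamma$ or in exponentially weighted norms. They do not prove uniqueness, and their decay rate for polynomial weights and $\gamma<0$ is algebraic. Note that $k_\gamma\le8+\gamma$.

Ouyang and Wu \cite[Section 1.4]{OW} obtain existence and uniqueness for in-flow and isothermal diffuse reflection. They assume a $C^3$ domain, $C^5$ data with two compatibility conditions, and Gaussian weights with $\frac14<\kappa<\frac12$. Their uniqueness holds among small solutions. Their $L^2$ stability estimate has a H\"older exponent that deteriorates with time. Under diffuse reflection with $\gamma<-2$, their decay is $e^{-\lambda t^{2/|\gamma|}}$, with a loss of weight.

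Kim and Seo \cite{KS} treat $\gamma=-3$ with regular compatible data. They allow $C^{1,1}$ domains for in-flow. For non-isothermal diffuse reflection, in $C^{10}$ domains with $C^8$ temperature, they prove exponential convergence to a steady state. To our knowledge, there is no earlier well-posedness result for the Landau equation in general Lipschitz domains.

\para{Traces and boundary regularity.}
The boundary H\"older estimates of \cite{Si,Zh,KW} assume at least $C^{1,1}$ boundaries, and the natural trace inequality can fail below $C^{1,1/2}$ \cite{NV}. We use neither. For bounded solutions, the renormalization method of Mischler \cite{Mi} extends to Lipschitz domains, as Zhu \cite{Zh} showed. Lemmas~\ref{lem:green} and \ref{lem:exist} follow these two papers.

\subsection{Strategy of the Proof}

\para{Uniqueness and stability.}
The equation for $h=F-\wt F$ contains $\dv(a_h\nabla\wt F)$, which has the same order as the principal term. This is typical of quasilinear problems with $L^\infty$ data; compare \cite{KL}. We seek no pointwise bound on $\nabla\wt F$. Instead, we view $\wt F-\mu$ and a normalized part of $h$ as the two components of a linear system whose diffusion is nearly diagonal. Such a system satisfies $L^P$ estimates for large finite $P$, in the spirit of \cite{CiM}, and interior H\"older estimates, by Campanato's method \cite{Ca}.

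To bound $a_h$ we need the endpoint $L^\infty_x$, though only after integration in $v$. Proposition~\ref{prop:max} provides it. Fix $(t_0,x_0)$ and sort the velocities by the time at which the backward ray first comes close to the wall. Before that time, interior estimates apply. At that time scale we use an energy estimate in the region visible from $x_0$. This region is defined by a running minimum, as in Riesz's rising sun lemma, and is tilted so that transport crosses its boundary in one direction only. Because the wall is a Lipschitz graph, the velocities that pass near the edge of a shadow have small measure. They are controlled by the $L^P$ estimate.

\para{Existence and decay.}
We use barriers and a compactness argument modelled on \cite{G10}. One barrier makes the diffuse law a strict contraction, even at a corner. The other contains the factor $x\cdot v/\la$, which comes from \cite{DD} and is used in \cite{OW} for in-flow. It produces exponential decay at large velocities.

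\section{The Landau Collision Operator}\label{sec:coll}

Sections~\ref{sec:coll}--\ref{sec:exist} use only $k>5+\gamma_+$, and we will also apply them with an exponent smaller than the one in \eqref{eq:k}.

Let $\sigma:=a_\mu$, $|\xi|_\sigma^2:=\xi\cdot\sigma\xi$ and $|\xi|_{\sigma^{-1}}^2:=\xi\cdot\sigma^{-1}\xi$. We quote two facts. First, by \cite[Lemma 3]{G02} (see also \cite[Lemma 2.1]{CM}), $v$ is an eigenvector of $\sigma(v)$ and
\begin{equation}\label{eq:sigma}
|\xi|_\sigma^2\simeq\la^\gamma(|\xi|^2+|v\times\xi|^2),\qquad v\cdot\sigma v\sim\tr\sigma\sim2|v|^{\gamma+2}\quad(|v|\to\infty).
\end{equation}
Second, let $\Pi$ be the orthogonal projection of $L^2(\mu^{-1}dv)$ onto $\operatorname{span}\{\mu,v_i\mu,|v|^2\mu\}$. By \cite[Lemmas 4 and 5]{G02}, the operator $Q(\mu,\cdot)+Q(\cdot,\mu)$ vanishes on this span, and
\begin{equation}\label{eq:coer}
-\int\big(Q(\mu,u)+Q(u,\mu)\big)u\,\mu^{-1}dv\ge c\int\la^{\gamma+2}|u-\Pi u|^2\mu^{-1}dv
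\end{equation}
whenever $\int(|\nabla u|_\sigma^2+\la^5u^2)\mu^{-1}dv<\infty$.

\begin{lemma}\label{lem:coef}
Suppose that $\|\psi\|_k\le1$ or $|\psi|_X\le1$. Then
\[
|a_\psi\xi|_{\sigma^{-1}}\le C|\xi|_\sigma,\qquad |\nabla a_\psi|+|b_\psi|\le C\la^{\gamma+1},\qquad |Q(\psi,\mu)|\le C\la^3\mu\,(1+|\psi|).
\]
If $\|\psi\|_k\le1$ and $\varrho:=\int\psi\,dv$, then $c_\psi$ is locally bounded and, for $|v|\ge1$,
\[
a_\psi=\varrho a(v)+O(|v|^{\gamma+1}),\qquad b_\psi=\varrho b(v)+O(|v|^\gamma),\qquad c_\psi=-2(\gamma+3)\varrho|v|^\gamma+O(|v|^{\gamma-1}).
\]
\end{lemma}

\begin{proof}
In both cases, H\"older's inequality gives
\[
\int\br w^{2+\gamma_+}|\psi|\,dw\le C,\qquad \int_{|v-w|\le\la/2}|v-w|^s|\psi(w)|\,dw\le C\la^{s-2}
\]
for $s\in\{\gamma,\gamma+1,\gamma+2\}$ with $s>-3$. In the remaining region, $|v-w|^s\le C\la^s\br w^{s_+}$, and so
\[
\xi\cdot a(v-w)\xi=|v-w|^\gamma|(v-w)\times\xi|^2\le C\br w^{2+\gamma_+}|\xi|_\sigma^2 .
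\]
This proves the bounds on $a_\psi$, $\nabla a_\psi$ and $b_\psi$, and $|c_\psi|\le C\la^\gamma$ for $\gamma>-3$. The bound on $Q(\psi,\mu)=\mu\,a_\psi:(v\otimes v-I)-c_\psi\mu$ follows, using $c_\psi=-8\pi\psi$ when $\gamma=-3$.

For the expansions, apply the mean value theorem to the kernel on $|w|\le|v|/2$. For a kernel of degree $s$, the region $|w|>|v|/2$ contributes $O(|v|^{s+3-k})$.
\end{proof}

In particular, $\frac12\sigma\le a_G\le2\sigma$ if $\|G-\mu\|_k\le\delta$. We call $G$ \emph{admissible} if $\|G-\mu\|_k\le\delta$, or if $\omega=\la^k$, $G\ge0$ and $\|G\|_k<\infty$. In either case $a_G\ge0$.

\begin{lemma}[Barriers]\label{lem:bar}
\leavevmode
\begin{enumerate}
\item There are $c_0>0$ and a smooth $\Phi(x,v)$ with $0\le\Phi\le\cM$, $\Phi=\cM$ on $\Sigma_-$, and $J[\Phi]\le1-c_0$. For admissible $G$,
\[
Q(G,\omega^{-1})\le C_G\,\omega^{-1},\qquad |Y\Phi-Q(G,\Phi)|\le C_G\,\omega^{-1},
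\]
where $C_G$ depends on $G$ only through a bound for $\|G\|_k$.
\item There are $R_0$ and a smooth $\Theta(x,v)\simeq\omega^{-1}$ such that $Y\Theta-Q(G,\Theta)\ge2\Theta$ for $|v|\ge R_0$, whenever $\|G-\mu\|_k\le\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
A partition of unity gives a smooth vector field $\mathbf N$ with $\mathbf N\cdot n\ge2$ almost everywhere on $\partial\Om$. Take a nonzero $\chi\in C_c^\infty(B_1)$ with $0\le\chi\le1$, and put $\Phi:=\cM(v)(1-\chi(v-\mathbf N(x)))$. On the boundary, $n\cdot v\ge1$ wherever $\Phi\ne\cM$. The assertions about $\Phi$ follow.

Let $\varrho=\int G\,dv$. By Lemma~\ref{lem:coef} and \eqref{eq:sigma}, as $|v|\to\infty$,
\[
\omega\,Q(G,\omega^{-1})=\begin{cases}-2\varrho(k-\gamma-3)|v|^\gamma+O(|v|^{\gamma-1}),&\omega=\la^k,\\ \big(4\kappa(2\kappa-1)+O(\delta)+o(1)\big)|v|^{\gamma+2},&\omega=e^{\kappa|v|^2}.\end{cases}
\]
This proves (i). For (ii), put $\Theta:=\omega^{-1}\exp(\varkappa\,x\cdot v/\la)$. The extra factor changes the displayed quotient by $O(\varkappa|v|^\gamma)$ in the first case and by $O(\varkappa|v|^{\gamma+1})$ in the second. For small $\varkappa>0$ we thus have $Q(G,\Theta)\le0$ at large velocities, while $Y\Theta=\varkappa|v|^2\la^{-1}\Theta$.
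\end{proof}

\section{Kinetic Traces and Energy Identities}

\subsection{The Green Formula}

\begin{lemma}\label{lem:green}
Each $u\in\cH_T$ belongs to $C([0,T];L^2(\Om\times B_R))$ for all $R$, and has a unique bounded trace $\tau u$ such that the following holds. Let $U=(U_i)$ have components in $\cH_T$, with $YU_i=\dv E_i+S_i$ as in \eqref{eq:H}. Let $\beta$ be a $C^2$ function, and let $\varphi$ be Lipschitz with bounded velocity support. Then, for $0\le s\le t\le T$,
\begin{equation}\label{eq:green}
\begin{aligned}
&\Big[\int_\cO\beta(U)\varphi\Big]_s^t+\int_s^t\Big(\int_{\Sigma_+}-\int_{\Sigma_-}\Big)\beta(\tau U)\varphi\\
&\qquad=\int_s^t\!\!\int_\cO\Big(\beta(U)Y\varphi+\sum_iS_i\,\partial_i\beta(U)\varphi-\sum_iE_i\cdot\nabla\big(\partial_i\beta(U)\varphi\big)\Big).
\end{aligned}
\end{equation}
The trace is linear and order preserving, and agrees with the restriction on smooth functions. If $u\in\cH_T^k$, then $|J[u](t,x)|\le\sup_{x'}\int|u(t,x',v)||v|\,dv$ almost everywhere.
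\end{lemma}

\begin{proof}
Choose a finite partition of unity $(\zeta_i)$ near $\overline\Om$, vectors $\mathbf e_i$ and $c>0$ such that $B_{c\eps}(x+\eps\mathbf e_i)\subset\Om$ for $x\in\overline\Om\cap\operatorname{supp}\zeta_i$ and small $\eps$. Let $\phi_\eps$ mollify at scale $c\eps$ in $x$ and at scale $\eps^2$ in $v$. Put
\[
u^\eps(t,x,v):=\sum_i\zeta_i(x)\,(u*\phi_\eps)(t,x+\eps\mathbf e_i,v).
\]
The commutator of the mollification with $v\cdot\nabla_x$ is $O(\eps)$ in $L^\infty$, and $\sum\nabla_x\zeta_i=0$. Hence $Yu^\eps=\dv E^\eps+S^\eps$, where $(u^\eps,\nabla u^\eps,E^\eps,S^\eps)\to(u,\nabla u,E,S)$ in $L^2$ on bounded velocity sets. The functions $u^\eps$ are uniformly bounded and are $H^1$ in all variables on such sets. So they satisfy \eqref{eq:green}.

Apply that formula to $(u^\eps-u^{\eps'})^2$. As $\eps,\eps'\to0$, the boundary function $(u^\eps-u^{\eps'})^2\,n\cdot v$ tends to zero against test functions supported in $0<t<T$. It is uniformly bounded for $|v|<R$, so by density we may test it with $\operatorname{sgn}(n\cdot v)\one_{B_R}$. Thus the boundary values of $u^\eps$ are Cauchy in $L^2((0,T)\times\Sigma_\pm)$, locally in $v$. We call their limit $\tau u$.

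The same formula with $\varphi=\chi_R$, averaged in $s$, shows that $u^\eps$ is Cauchy in $C([0,T];L^2(\Om\times B_R))$. We can now pass to the limit in \eqref{eq:green}. Uniqueness follows from the case $\beta(u)=u$. The remaining assertions are inherited from $u^\eps$.
\end{proof}

\subsection{The Linear In-flow Problem}

\begin{lemma}[Comparison]\label{lem:comp}
Let $G$ be admissible, and let $u\in\cH^k_T$ solve $Yu=Q(G,u)+S$ with $S$ locally bounded. Then
\begin{equation}\label{eq:kato}
\int_\cO u_+(t)\le\int_\cO u_+(s)+\int_s^t\!\!\int_{\Sigma_-}(\tau u)_++\int_s^t\!\!\int_\cO S_+\one_{\{u>0\}} .
\end{equation}
In particular, $u\le0$ if $u(0)\le0$, $\tau_-u\le0$, and $S\le Cu$ on $\{u>0\}$.
\end{lemma}

\begin{proof}
In \eqref{eq:green} take $\varphi=\chi_R$ and a convex approximation $\beta$ of $u_+$ that vanishes on $(-\infty,0]$. Discard the term $-\beta''\varphi\,a_G\nabla u\cdot\nabla u$ and integrate by parts. The other collision terms become
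\[
\int\Big(\beta(u)\dv(a_G\nabla\varphi)+u\beta'(u)\,b_G\cdot\nabla\varphi-\big(u\beta'(u)-\beta(u)\big)\dv(\varphi b_G)\Big).
\]
As $\beta\to u_+$, this tends to $\int u_+(a_G:D^2\chi_R+2b_G\cdot\nabla\chi_R)$, which is $O(R^{\gamma+3-k})$. Let $R\to\infty$. The last assertion follows from Gr\"onwall's inequality.
\end{proof}

The same computation with $\beta(u)=u$ shows that weak solutions conserve mass in a closed container, under Assumption~\ref{ass}.

\begin{lemma}\label{lem:short}
Let $G$ be admissible, and let $u\in\cH_T^k$ solve $Yu=Q(G,u)+S$. Suppose that $\|u(0)\|_\omega\le B$ and $|\tau_-u|\le A\cM+B\omega^{-1}$. Put $\Xi:=e^{C_GT}\big(B+T(C_GA+\|S\|_\omega)\big)$. Then
\[
|u|\le A\Phi+\Xi\,\omega^{-1},\qquad |J[u]|\le(1-c_0)A+C\,\Xi .
\]
If $A=\|J[u]\|_{L^\infty}$, it follows that $\|u\|_\omega\le C\,\Xi$. The constant $C$ does not depend on $G$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:bar}(i), the function $A\Phi+e^{C_Gt}\big(B+t(C_GA+\|S\|_\omega)\big)\omega^{-1}$ is a supersolution for $\pm u$. Apply Lemma~\ref{lem:comp} and take the outgoing flux.
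\end{proof}

\begin{lemma}\label{lem:exist}
Let $\|G-\mu\|_k\le\delta$ and $K\in\R$, and let $u_0,g,S$ have finite norms $\|\cdot\|_k$. There is a unique $u\in\cH_T^k$ with
\[
Yu=Q(G,u)-Ku+S,\qquad u(0)=u_0,\qquad\tau_-u=g .
\]
\end{lemma}

\begin{proof}
Uniqueness is Lemma~\ref{lem:comp}. Multiplying by $e^{Kt}$, we may assume $K=0$. Lions' theorem solves the uniformly parabolic problem
\[
\br{\partial_tu,\varphi}+\int\Big(-u\,v\cdot\nabla_x\varphi+\tfrac1R\nabla_xu\cdot\nabla_x\varphi+(a_G\nabla u-b_Gu)\cdot\nabla\varphi-S\varphi\Big)+\int_{\Sigma_+}u\varphi=\int_{\Sigma_-}g\varphi
\]
with $u(0)=u_0$, in the space of $H^1(\Om\times B_R)$ functions vanishing on $\Om\times\partial B_R$.

Let $\bar u:=C'e^{C't}\la^{-k}$, with $C'$ large and independent of $R$. By Lemma~\ref{lem:bar}(i), $\bar u$ satisfies the same identity with larger data. Testing the difference with $(\pm u-\bar u)_+$ gives $|u|\le\bar u$. Testing with $u\chi_{R'}^2$ bounds $\nabla u$ and $R^{-1/2}\nabla_xu$ in $L^2$ on each bounded velocity set, uniformly in $R$. As $R\to\infty$, take weak limits of $u$ and of its outgoing boundary values. The limit lies in $\cH_T^k$. Comparing the limiting identity with \eqref{eq:green} gives $\tau_-u=g$ and $u(0)=u_0$.
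\end{proof}

\subsection{An $L^P$ Estimate for Systems}

From now on $U$ has one or two components. Operators act componentwise, and $|\nabla U|_\sigma^2:=\sum_i|\nabla U_i|_\sigma^2$.

\begin{lemma}\label{lem:LP}
Let $P\ge4$, $q>\gamma+3$ and $(k-q)P>4$, and put $\nu:=\la^{qP}$. There are $\delta,K_0,C>0$, depending on $q$ and $P$ but not on $T$, such that the following holds. Let $\|G-\mu\|_k\le\delta$ and $K\ge K_0$, and let $U$ have components in $\cH_T^k$ and solve
\[
YU=Q(G,U)-KU+\dv E+S,\qquad |E|_{\sigma^{-1}}\le\delta|\nabla U|_\sigma+H,\qquad|S|\le H .
\]
Then, for every interval $I\subset[0,T]$ of length at most one,
\[
\sup_t\int_\cO\nu|U|^P+\int_I\!\int_\cO\nu|U|^{P-2}|\nabla U|_\sigma^2+\int_I\!\int_{\Sigma_+}\nu|\tau U|^P
\le C\int_\cO\nu|U(0)|^P+C\sup_t\Big(\int_{\Sigma_-}\nu|\tau U|^P+\int_\cO\nu H^P\Big).
\]
\end{lemma}

\begin{proof}
Use \eqref{eq:green} with $\beta=|U|^P$ and $\varphi=\nu\chi_R^2$. We have $P|U|^{P-2}I\le D^2\beta\le P^2|U|^{P-2}I$. Since $\varphi$ is radial, \eqref{eq:sigma} gives $|\nabla\varphi|_\sigma^2\le C\nu\varphi$. If $\delta P$ is small, Young's inequality bounds the contribution of $a_G\nabla U$, $E$ and $S$ by
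\[
-\int\varphi|U|^{P-2}|\nabla U|_\sigma^2+C\int\nu(|U|^P+H^P).
\]
Since $\sum_iU_i\nabla(\partial_i\beta)=(P-1)\nabla\beta$, the drift contributes $\int\beta\,(b_G\cdot\nabla\varphi-(P-1)c_G\varphi)$. By Lemma~\ref{lem:coef}, with $\varrho=\int G\,dv>0$,
\[
b_G\cdot\nabla\nu/\nu-(P-1)c_G=2\varrho\big((P-1)(\gamma+3)-qP\big)|v|^\gamma+O(|v|^{\gamma-1})\qquad(|v|\ge1).
\]
So this expression is bounded above. The drift term containing $\nabla\chi_R$ vanishes as $R\to\infty$, because $(k-q)P>4$. For large $K_0$ we obtain
\[
\frac d{dt}\int_\cO\nu|U|^P+\int_\cO\nu|U|^P+\int_\cO\nu|U|^{P-2}|\nabla U|_\sigma^2+\int_{\Sigma_+}\nu|\tau U|^P\le\int_{\Sigma_-}\nu|\tau U|^P+C\int_\cO\nu H^P ,
\]
and the lemma follows by integration.
\end{proof}

\section{Local Regularity Estimates for Kinetic Systems}

We consider bounded weak solutions, with $\nabla U\in L^2$, of
\begin{equation}\label{eq:sys}
YU=\dv(\sigma\nabla U+E)+S,\qquad |E|_{\sigma^{-1}}\le\delta|\nabla U|_\sigma+\la^2H,\qquad|S|\le\la^2H,\qquad|U|\le H .
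\end{equation}
By Lemma~\ref{lem:coef}, the equation $Yu=Q(G,u)+S$ has this form with $H=C(|u|+|S|)$ when $\|G-\mu\|_k$ is small.

Let $\cQ_r:=(-r^2,0)\times B_{r^3}\times B_r$. Following the idea of \cite{CSS}, we adapt the cylinders to $\sigma$. For $z_0=(t_0,x_0,v_0)$ and $\sigma_0:=\sigma(v_0)$, put
\[
\cQ_r(z_0):=\{(t_0+t,\ x_0+tv_0+\sigma_0^{1/2}x,\ v_0+\sigma_0^{1/2}v):(t,x,v)\in\cQ_r\},
\]
\[
\cQ^-_r(z_0):=\cQ_r(z_0)\cap\{t<t_0-r^{11/5}\}.
\]
We only use radii $r\le r_*(v_0):=c_*\br{v_0}^{-100}$, where $c_*$ is small. By \eqref{eq:sigma},
\begin{equation}\label{eq:vol}
|\sigma_0^{1/2}|\le C\br{v_0}^{3/2},\qquad |\cQ_r(z_0)|\ge c\br{v_0}^{-5}r^{14}\ge r^{15}.
\end{equation}

The next lemma needs the equation only on the truncated cylinders. This will allow $x_0$ to be arbitrarily close to the wall.

\begin{lemma}\label{lem:camp}
Let $P\ge400$ and $r_0\le r_*(v_0)$. Suppose that $|U|\le H$ on $\cQ_{r_0}(z_0)$, that $\|H\|_{L^P(\cQ_{r_0}(z_0))}\le A$, and that \eqref{eq:sys} holds in $\cQ_r^-(z_0)$ for every $r\le r_0$. If $\delta$ and $c_*$ are small, then
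\begin{equation}\label{eq:point}
\limsup_{r\to0}\Big|\fint_{\cQ_r(z_0)}U\Big|\le C\Big(\fint_{\cQ_{r_0}(z_0)}|U|^2\Big)^{1/2}+CA .
\end{equation}
Moreover, a solution of \eqref{eq:sys} in an open set is locally H\"older continuous, with bounds that depend on $U$ only through local $L^P$ norms of $H$.
\end{lemma}

\begin{proof}
We may take $A=1$. Let $\cE(r):=\min_{\mathbf c}(\fint_{\cQ_r(z_0)}|U-\mathbf c|^2)^{1/2}$, and let $\mathbf c$ be the minimizer for a fixed $r$. Rescale $\cQ_r(z_0)$ to $\cQ_1$ and denote the rescaled function by $V$. Write $\cQ'_\theta:=\cQ_\theta\cap\{t<-r^{1/5}\}$.

By Lemma~\ref{lem:coef}, $\sigma_0^{-1/2}\sigma\sigma_0^{-1/2}=I+O(r\br{v_0}^3)$ on the cylinder. Hence, in $\cQ_1'$,
\[
YV=\Delta_vV+\dv E'+S',\qquad |E'|\le C\delta|\nabla V|+H',\qquad|S'|\le H' .
\]
By \eqref{eq:vol}, $\|H'\|_{L^2(\cQ_1)}\le Cr^{1/2}$ and $\|V\|_{L^P(\cQ_1)}+|\mathbf c|\le Cr^{-15/P}$. The energy estimate for $V-\mathbf c$, with a cutoff, gives
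\[
\|\nabla V\|_{L^2(\cQ'_{1/2})}\le C(\cE(r)+r^{1/2}).
\]

Let $V_2$ solve $YV_2=\Delta_vV_2+\dv(E'\one_{\cQ'_{1/2}})+S'\one_{\cQ'_{1/2}}$ in the whole space, with $V_2=0$ at $t=-\frac14$. The energy estimate for this equation gives
\[
\|V_2\|_{L^2(\cQ_{1/2})}\le C(\delta\,\cE(r)+r^{1/2}).
\]
The function $V_1:=V-\mathbf c-V_2$ solves Kolmogorov's equation $YV_1=\Delta_vV_1$ in $\cQ'_{1/2}$. By the classical interior estimates on backward cylinders \cite{Ko,Ho}, its Lipschitz norm on $\cQ'_{1/4}$ is at most $C\|V_1\|_{L^2(\cQ'_{1/2})}\le C(\cE(r)+r^{1/2})$.

Let $\theta<\frac14$, and let $\mathbf c'$ be $\mathbf c$ plus a value of $V_1$ in $\cQ'_\theta$. Then $|\mathbf c'|\le Cr^{-15/P}$. On the omitted slice, H\"older's inequality gives
\[
\|V-\mathbf c'\|_{L^2(\cQ_\theta\setminus\cQ'_\theta)}\le Cr^{\frac15(\frac12-\frac1P)-\frac{15}P}\le Cr^{1/20}.
\]
Altogether,
\[
\cE(\theta r)\le C(\theta+\delta\theta^{-7})\cE(r)+C_\theta r^{1/20}.
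\]
Choose $\theta$, then $\delta$, so that the first factor is at most $\frac12$, and then $c_*$. Iteration yields $\cE(r)\le C(r/r_0)^\alpha(\cE(r_0)+1)$ for some $\alpha>0$. Summing the differences of successive averages gives \eqref{eq:point}. The last assertion follows from Campanato's characterization of H\"older continuity.
\end{proof}

\begin{lemma}[Compactness]\label{lem:cpt}
Let $\|G_j-\mu\|_k\le\delta$, and let $u_j\in\cH_T^k$ solve $Yu_j=Q(G_j,u_j)+S_j$ with $\|u_j\|_k+\|S_j\|_k$ bounded. A subsequence converges to some $u\in\cH_T^k$, locally uniformly in $(0,T)\times\cO$ and in $L^1((0,T)\times\cO)$. Along it, $u_j(0)$, $\tau u_j$ and $J[u_j]$ converge weakly-$*$ to $u(0)$, $\tau u$ and $J[u]$. If $G_j\to G$ and $S_j\to S$ almost everywhere, then $Yu=Q(G,u)+S$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:camp} gives local equicontinuity. Formula \eqref{eq:green} with $\beta=u^2$ and $\varphi=\chi_R^2$ bounds $\nabla u_j$ in $L^2((0,T)\times\Om\times B_R)$. Pass to the limit in \eqref{eq:green} with $\beta(u)=u$, and use the uniqueness of the trace.
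\end{proof}

\begin{lemma}[Smoothing]\label{lem:smooth}
Let $q,P,G,K$ be as in Lemma~\ref{lem:LP}, with $P\ge400$. Let $u\in\cH_T^k$ solve $Yu=Q(G,u)-Ku+S$, with $\tau_-u=0$ and $\|S\|_k<\infty$. For $t\ge t_1>0$,
\[
\|u(t)\|_{q-1500/P}\le C_{t_1,K}\Big(\|\la^qu(0)\|_{L^P(\cO)}+\sup_s\|\la^qS(s)\|_{L^P(\cO)}\Big).
\]
If $u(0)=0$, this holds for all $t\ge0$ with a fixed constant.
\end{lemma}

\begin{proof}
Let $\Om'$ be a ball containing $\Om+B_1$. Outside $\Om$, extend $G$ by $\mu$, and extend $u(0)$ and $S$ by zero. Let $V$ solve the same problem in $\Om'$ with data $|u(0)|$ and $|S|$. Lemma~\ref{lem:comp} gives $V\ge0$ in $\Om'$, and then $|u|\le V$ in $\Om$.

Lemma~\ref{lem:LP} bounds $\la^qV$ in $L^\infty_tL^P$. For $x_0\in\Om$, apply \eqref{eq:point} to $V$ with $r_0=\min\{r_*(v_0),\sqrt{t_1}\}$. By \eqref{eq:vol}, the loss is $r_0^{-15/P}\le C_{t_1}\br{v_0}^{1500/P}$. If $u(0)=0$, first extend $V$ and $S$ by zero to negative times.
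\end{proof}

\section{Global Existence of Weak Solutions}\label{sec:exist}

\subsection{Uniform Estimates for the Linearized Problem}

\begin{lemma}\label{lem:liou}
Let $u$ be defined for $t<0$ and belong to the class $\cH^k$ on every bounded interval. Suppose that $\|u\|_k<\infty$ and
\[
Yu=Q(\mu,u)+Q(u,\mu),\qquad\tau_-u=\iota\cM J[u].
\]
If the container is closed, suppose also that $\int_\cO u(t)=0$. Then $u=0$.
\end{lemma}

\begin{proof}
\step{Gaussian decay.}
Let $\Theta_1$ and $\Theta_2$ be the functions of Lemma~\ref{lem:bar}(ii) for the weights $e^{3|v|^2/8}$ and $\la^k$. Take $C'$ large, independently of $s$, and consider
\[
\pm u-C'\Theta_1-C'e^{-(t-s)}\Theta_2\qquad\text{for }s<t<0 .
\]
It is nonpositive at $t=s$, on $\Sigma_-$, and for $|v|\le R_0$. For $|v|\ge R_0$ it is a subsolution for $Y-Q(\mu,\cdot)$, since $|Q(u,\mu)|\le C\la^3\mu$. By Lemma~\ref{lem:comp} it is nonpositive. Letting $s\to-\infty$ gives $|u|\le Ce^{-3|v|^2/8}$.

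\step{Dissipation.}
Use \eqref{eq:green} with $\beta=u^2$ and $\varphi=\chi_R^2\mu^{-1}$. The terms without $\nabla u$ are bounded uniformly in $R$. Hence $|\nabla u|_\sigma^2\mu^{-1}$ is integrable on bounded time intervals, and we may let $R\to\infty$. The Cauchy--Schwarz inequality gives
\[
\int_{\Sigma_-}(\tau u)^2\mu^{-1}\le\sqrt{2\pi}\int_{\partial\Om}J[u]^2\le\int_{\Sigma_+}(\tau u)^2\mu^{-1}.
\]
By \eqref{eq:coer}, the bounded function $t\mapsto\int_\cO u^2\mu^{-1}$ is nonincreasing, and
\[
\int_{-\infty}^0\int_\cO\la^{\gamma+2}|u-\Pi u|^2\mu^{-1}<\infty .
\]

\step{The limit $t\to-\infty$.}
By Lemma~\ref{lem:cpt}, a subsequence of the translates $u(\cdot-j)$ converges on $(0,1)$ to a solution $\bar u$ of the same problem with $\bar u=\Pi\bar u$. So $\bar u=(\alpha_0+\alpha_1\cdot v+\alpha_2|v|^2)\mu$ and $Y\bar u=0$. That is,
\[
\nabla_x\alpha_2=0,\qquad \operatorname{sym}\nabla_x\alpha_1=-\partial_t\alpha_2\,I,\qquad\partial_t\alpha_1=-\nabla_x\alpha_0,\qquad\partial_t\alpha_0=0 .
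\]
These equations force $\alpha_0,\alpha_1,\alpha_2$ to be polynomials in $(t,x)$; compare \cite{G10}. The wall law then gives $\alpha_1=0$, $\alpha_2=0$ and $(1-\iota)\alpha_0=0$ on $\partial\Om$. Hence $\alpha_2\equiv0$. The field $\alpha_1$ is a rigid motion vanishing on $\partial\Om$, so $\alpha_1\equiv0$ and $\alpha_0$ is constant. This constant is zero, by the mass condition if the container is closed and by the wall law otherwise.

By dominated convergence, $\int_\cO u^2\mu^{-1}$ tends to zero along a sequence $t\to-\infty$. Since it is nonincreasing, $u=0$.
\end{proof}

\begin{proposition}\label{prop:lin}
There are $\delta,\lambda_0,C>0$, independent of $T$, such that the following holds. Let $\|G-\mu\|_k\le\delta$ and $0\le\lambda\le\lambda_0$. Let $u\in\cH^k_T$, with $\|u\|_\omega<\infty$, solve
\[
Yu=Q(G,u)+Q(u,\mu)+\lambda u+S,\qquad\tau_-u=\iota\cM J[u]+g .
\]
Then
\[
\|u\|_\omega\le C\Big(\|u(0)\|_\omega+\|S\|_\omega+\|g\|_\omega+\sup_t\Big|\int_\cO u(t)\Big|\Big),
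\]
where the last term is present only if the container is closed.
\end{proposition}

\begin{proof}
Put $N:=\|u\|_\omega$, $A:=\|J[u]\|_{L^\infty}\le CN$ and
\[
\cD:=\|u(0)\|_\omega+\|S\|_\omega+\|g\|_\omega+\sup_t\|u(t)\|_{L^1(\cO)} .
\]
We first show that $N\le C\cD$ for $\lambda\le1$, and then remove the $L^1$ norm.

\step{Large velocities.}
For $R\ge R_0$, Lemma~\ref{lem:coef} gives $|Q(u,\mu)|\le\eps_RN\Theta$ on $\{|v|\ge R\}$, where $\eps_R\to0$ as $R\to\infty$. Let
\[
A_1:=\eps_RN+C_R(\cD+A+\|u\|_{L^\infty}).
\]
If $C_R$ is large, $\pm u-A_1\Theta$ is nonpositive at $t=0$, on $\Sigma_-$ and for $|v|\le R$. Elsewhere it is a subsolution for $Y-Q(G,\cdot)-\lambda$. Lemma~\ref{lem:comp} gives $N\le CA_1$. Fixing $R$ large, we get
\begin{equation}\label{eq:large}
N\le C(\cD+A+\|u\|_{L^\infty}).
\end{equation}

\step{The flux and bounded velocities.}
Let $T_0\le1$. On an interval $[s,s+T_0]$, write $u=u'+u''$, where $Yu'=Q(G,u')$, $u'(s)=u(s)$ and $\tau_-u'=0$. Lemma~\ref{lem:short} gives
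\[
|u''|\le A\Phi+C(\cD+T_0N)\,\omega^{-1}.
\]
If $s=0$, it also gives $|u'|\le C\cD\omega^{-1}$. For general $s$, fix $q\in(5,k)$ and a large $P$, and apply Lemma~\ref{lem:smooth} to $e^{-K_0(t-s)}u'$. For $t\ge s+T_0/2$ it yields
\[
\|u'(t)\|_5\le C_{T_0}\|\la^qu(s)\|_{L^P}\le C_{T_0}N^{1-1/P}\cD^{1/P}\le T_0N+C'_{T_0}\cD .
\]
Hence, on the whole interval $(0,T)$,
\[
|u|\le A\Phi+(CT_0N+C'_{T_0}\cD)\la^{-5}.
\]
Take the outgoing flux and use $J[\Phi]\le1-c_0$. This bounds $A$, and then $\|u\|_{L^\infty}$, by $CT_0N+C''_{T_0}\cD$. For small $T_0$, \eqref{eq:large} gives $N\le C\cD$.

\step{Removal of the $L^1$ norm.}
Suppose that the proposition fails. Then there are solutions $u_j$ on intervals $(0,T_j)$ with $\|u_j\|_\omega=1$, for which $\|G_j-\mu\|_k$, $\lambda_j$ and the right side of the asserted estimate tend to zero. Since $N\le C\cD$, there are times $t_j$ with $\|u_j(t_j)\|_{L^1}\ge c>0$.

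On intervals of a fixed small length, the last assertion of Lemma~\ref{lem:short} bounds $\|u_j\|_\omega$ by a constant times the data on that interval. So $\|u_j(t)\|_\omega\to0$ uniformly on bounded time intervals, and $t_j\to\infty$. By \eqref{eq:kato}, $\|u_j(t)\|_{L^1}\ge c/2$ on an interval $[t_j-c',t_j]$ of fixed length. By Lemma~\ref{lem:cpt} and a diagonal argument, a subsequence of $u_j(t_j+\cdot)$ converges to a nonzero function satisfying the hypotheses of Lemma~\ref{lem:liou}. This is a contradiction.
\end{proof}

\subsection{The Nonlinear Problem}

For a weak solution $F$, the perturbation $u:=F-\mu$ satisfies
\begin{equation}\label{eq:pert}
Yu=Q(F,u)+Q(u,\mu),\qquad\tau_-u=\iota\cM J[u]+\sm J[F]+\sg .
\end{equation}
In a closed container it has zero mass. Applying Proposition~\ref{prop:lin} to $e^{\lambda t}u$ on $(0,t)$ gives, for $0\le\lambda\le\lambda_0$:
\begin{equation}\label{eq:apriori}
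\text{a weak solution on $[0,T]$ with $\|F-\mu\|_\omega\le\delta$ satisfies \eqref{eq:decay} for $t\le T$.}
\end{equation}

\begin{proposition}\label{prop:glob}
Under Assumption~\ref{ass} and \eqref{eq:small}, with $\eps_*$ small, there is a global weak solution satisfying \eqref{eq:decay}.
\end{proposition}

\begin{proof}
\step{Local existence.}
Suppose that the left side of \eqref{eq:small} is at most a small number $\eps$. Let $\mathcal K$ be the set of pairs $(\psi,\mathsf j)$, defined on $(0,T_0)\times\cO$ and $(0,T_0)\times\partial\Om$, with $\|\psi\|_\omega\le C_2\eps$ and $|\mathsf j|\le C_1\eps$. Given such a pair, use Lemma~\ref{lem:exist} to solve
\[
Yu=Q(\mu+\psi,u)+Q(\psi,\mu),\qquad u(0)=F_0-\mu,\qquad\tau_-u=\iota\cM\mathsf j+\sm\,(J[\mu]+\mathsf j)+\sg .
\]
Lemma~\ref{lem:short} applies with $A=C_1\eps$ and $B=2\eps$. It gives
\[
|J[u]|\le(1-c_0)C_1\eps+C\big(1+T_0(C_1+C_2)\big)\eps,\qquad\|u\|_\omega\le C\big(C_1+1+T_0(C_1+C_2)\big)\eps .
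\]
Choose $C_1$ large, then $C_2$ large, then $T_0$ small, all independently of $\eps$. Then $(u,J[u])\in\mathcal K$.

Give $\psi$ the strong $L^1$ topology and $\mathsf j$ the weak $L^2$ topology. The set $\mathcal K$ is closed, convex and metrizable. By Lemma~\ref{lem:cpt} and linear uniqueness, the map $(\psi,\mathsf j)\mapsto(u,J[u])$ is continuous and has relatively compact image. The Schauder--Tychonoff theorem gives a fixed point. Then $F=\mu+u$ solves \eqref{eq:L}--\eqref{eq:wall}. Its incoming trace is nonnegative because $|\mathsf j|\le J[\mu]$, so $F\ge0$ by Lemma~\ref{lem:comp}.

\step{Continuation.}
Take $\eps=(C_*+1)\eps_*$, with $C_2\eps\le\delta$. By \eqref{eq:apriori}, $\|F(t)-\mu\|_\omega\le C_*\eps_*$ on the whole interval already constructed. We may therefore restart at $T_0,2T_0,\dots$. The pieces join to a weak solution, because they agree at these times.
\end{proof}

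\begin{lemma}[Bounded solutions are small]\label{lem:small}
Let $\omega=\la^k$. Suppose that Assumption~\ref{ass} holds, and that the left side of \eqref{eq:small} is at most a small $\eps>0$. Then every weak solution on $[0,T]$ satisfies $\|F-\mu\|_k\le C_*\eps$.
\end{lemma}

\begin{proof}
Suppose that the bound holds on $[0,s]$. Since $F\ge0$, it is admissible. Apply Lemma~\ref{lem:short} to \eqref{eq:pert} on $[s,s+T_0]$, with $A=\|J[u]\|_{L^\infty}$ and $B=(C_*+2+A)\eps$. If $T_0$ is small, depending only on $\eps$ and on the norm $\|F\|_k$ over $[0,T]$, then $\Xi\le2(B+\eps)$. On this interval we get
\[
\|u\|_k\le C\eps+C\eps\|u\|_k ,
\]
with $C$ independent of $F$. For small $\eps$, it follows that $\|u\|_k\le\delta$ on $[0,s+T_0]$. Then \eqref{eq:apriori} gives the bound $C_*\eps$ there. Finitely many steps reach $T$.
\end{proof}

\section{A Maximum Principle for Velocity Averages}

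Write $\br U:=(1+|U|^2)^{1/2}$. Constants in this section may depend on $p$ and $C_1$, but not on $T$ or $v_*$.

\begin{proposition}\label{prop:max}
Let $p\ge4$, $P:=100p$ and $C_1\ge1$, and let $\delta$ be small in terms of $p$. Let $\cB:=B_1(v_*)$, $\cB':=B_2(v_*)$ and $\Lambda:=\br{v_*}$. Suppose that $U$ has components in $\cH_T$ and that, for $v\in\cB'$, it solves \eqref{eq:sys} with $H=C_1\br U$ and satisfies $|U(0)|\le C_1$ and $|\tau_-U|\le C_1$. Suppose also that, for every interval $I\subset[0,T]$ of length at most one,
\begin{equation}\label{eq:crude}
\sup_t\int_{\Om\times\cB'}|U|^P+\int_I\!\int_{\Om\times\cB'}|U|^{P-2}|\nabla U|_\sigma^2+\int_I\!\int_{\Sigma_+}\one_{\cB'}|\tau U|^P\le C_1 .
\end{equation}
Then, for all $(t_0,x_0)\in(0,T)\times\Om$,
\[
\int_\cB|U(t_0,x_0,v)|^p\,dv\le C\Lambda^{23}.
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:camp}, $U$ is continuous in $(0,T)\times\Om\times\cB'$. Extend it by zero for $x\notin\Om$.

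Since $\Om$ is Lipschitz, there are $L,d_0>0$, independent of $x_0$, a unit vector $\mathbf e$, and an $L$-Lipschitz function $D$ on $\R^3$ such that
\[
D(x+\xi\mathbf e)=D(x)+\xi\quad(\xi\in\R),\qquad\Om\cap B_{d_0}(x_0)=\{D>0\}\cap B_{d_0}(x_0).
\]
Far from the boundary one takes $D$ affine. Put $\bar\rho:=\min\{t_0,\min_{\overline\cB}r_*^2\}$. We only use points with $|x-x_0|\le C\Lambda\bar\rho$. They lie in $B_{d_0}(x_0)$ when $c_*$ is small. We use the coordinates and the function
\[
s:=t_0-t,\qquad y:=\frac{x_0-x}s,\qquad d(s,y):=\frac{D(x_0-sy)}s .
\]
Then $Ys=-1$ and $Yy=(y-v)/s$. The function $d$ is $L$-Lipschitz in $y$, and $d(s,y+\xi\mathbf e)=d(s,y)-\xi$. The domain corresponds to $\{d>0\}$.

\step{Step 1: Sorting the velocities.}
For $v_0\in\cB$, define
\[
\rho(v_0):=\sup\{\rho\le\bar\rho:\ d(s,v_0)\ge s^{1/4}\text{ for all }0<s\le\rho\}.
\]
This is positive because $D(x_0)>0$. The ball $\cB$ is the disjoint union of the sets
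\[
\cV_j:=\{v_0\in\cB:\ 2^{-j}\bar\rho<\rho(v_0)\le2^{1-j}\bar\rho\},\qquad j\ge1 .
\]
Fix $j$, and put $\rho:=2^{-j}\bar\rho$, $r:=\rho^{1/2}$ and $\eta:=r^{1/2}$. Note that $\Lambda\le C(c_*/r)^{1/100}$.

Let $v_0\in\cV_j$, $z_0=(t_0,x_0,v_0)$ and $r'\le r$. On $\cQ^-_{r'}(z_0)$ we have
\[
D\ge s^{5/4}-CL\Lambda^{3/2}r'^3\ge r'^{11/4}-CL\Lambda^{3/2}r'^3>0 .
\]
So the truncated cylinders lie in the domain. Lemma~\ref{lem:camp} and \eqref{eq:crude} give $|U(z_0)|^p\le C+C\fint_{\cQ_r(z_0)}|U|^p$. By H\"older's inequality, \eqref{eq:vol} and \eqref{eq:crude}, the slice $s\le r^{11/5}$ contributes at most $C(r^{1/5})^{0.99}(r^{-15})^{0.01}\le C$ to this average. Hence
\begin{equation}\label{eq:s1}
|U(z_0)|^p\le C+C\Lambda^5r^{-14}\int_{\cQ^-_r(z_0)}|U|^p .
\end{equation}

\step{Step 2: A transported weight.}
Let $\hat r:=C\Lambda^{3/2}r\ge r$, with $C$ so large that $|\sigma|\le\hat r^2/\rho$ on $\cB'$. For $\zeta\in\R^6$ put $w(\zeta):=(e^{-|\zeta|}-r^7)_+^2$, and define
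\[
W(t,x,v):=\frac1{\hat r^6\rho^3}\int_{\cV_j}w\Big(\frac{x-x_0+sv}{\rho\hat r},\frac{v-v_0}{\hat r}\Big)dv_0,\qquad r^{11/5}\le s\le2\rho .
\]
On $\cQ^-_r(z_0)$, the argument of $w$ has norm at most $3$. Integrating \eqref{eq:s1} over $\cV_j$ therefore gives
\begin{equation}\label{eq:s2}
\int_{\cV_j}|U(t_0,x_0,v_0)|^p\,dv_0\le C|\cV_j|+C\Lambda^{14}\sup_{r^{11/5}\le s_1\le\rho}\int_\cO W\br U^p\Big|_{s=s_1}.
\end{equation}

The weight has the following properties:
\begin{equation}\label{eq:W}
\begin{gathered}
YW=0,\qquad W\le Cr^{-9},\qquad\int W\,dx\,dv\le C|\cV_j|,\qquad\int W\,dv\le Cs^{-3},\\
|\nabla W|_\sigma^2\le CW(\rho^{-1}W+1).
\end{gathered}
\end{equation}
For the second and fourth, extend the $v_0$ integral to $\R^3$. The last follows from $|\nabla_\zeta w|^2\le8w(w+r^{14})$ and the Cauchy--Schwarz inequality.

The support of $w$ has radius $7\log(1/r)$. So on the support of $W$,
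\begin{equation}\label{eq:supp}
\operatorname{dist}(v,\cV_j)\le r^{9/10},\qquad|y-v|\le r^{9/10}\rho/s\le r^{7/10}\le\frac\eta{2L}.
\end{equation}
In particular, $v,y\in\cB'$ there. Since $dx=s^3dy$, the fourth property in \eqref{eq:W} gives
\begin{equation}\label{eq:push}
\int W\phi(y)\,dx\,dv\le C\int_{\cB'}\phi(y)\,dy\qquad(\phi\ge0).
\end{equation}

\step{Step 3: The visible region.}
Fix $s_1\in[r^{11/5},\rho]$. For $s_1\le s\le2\rho$, put
\[
\Psi(s,y):=\min_{s_1\le s'\le s}\Big\{d(s',y)-\eta\log\frac s{s'}\Big\}.
\]
This function is locally Lipschitz, and $L$-Lipschitz in $y$. It satisfies $\Psi(s,y+\xi\mathbf e)=\Psi(s,y)-\xi$, and $\Psi\le d$ with equality at $s=s_1$. By \eqref{eq:push}, at each time,
\begin{equation}\label{eq:slab}
\int W\one_{\{\xi_1<\Psi\le\xi_2\}}\,dx\,dv\le C(\xi_2-\xi_1).
\end{equation}

The function $\Psi+\eta\log s$ is a running minimum. It is nonincreasing in $s$, and locally constant in $s$ on the open set $\{\Psi<d\}$. Since $Y\Psi=-\partial_s\Psi+(y-v)\cdot\nabla_y\Psi/s$, \eqref{eq:supp} gives, almost everywhere on the support of $W$,
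\[
Y\Psi\ge0,\qquad\text{and}\qquad Y\Psi\le2\eta/s\ \text{ where }\Psi<d .
\]
For $0<\ell<\eta$, put
\[
\varphi:=W\min\{1,(1+\Psi/\ell)_+\}.
\]
In $\Om$ we have $d>0$. So $\varphi=W$ there at $s=s_1$, and $\Psi<0$ implies $\Psi<d$. Therefore, in $\cO$,
\[
0\le Y\varphi\le\frac{2\eta}{s\ell}\,W\one_{\{-\ell<\Psi<0\}}.
\]
Below, time integrals are over $s_1<s<2\rho$. By \eqref{eq:slab},
\begin{equation}\label{eq:shadow}
\int\!\!\int_\cO Y\varphi\le C\eta\log(1/r).
\end{equation}

We next bound the flux of $\varphi$ through the wall. On $\partial\Om$ we have $\Psi\le d=0$, so $\varphi\to W\one_{\{\Psi=0\}}$ as $\ell\to0$. Suppose that $\Psi=0$ at a boundary point $x$ where $D$ is differentiable, with $s>s_1$. Then
\[
D(x+(s-s')y)\ge\eta s'\log(s/s')\qquad(s_1\le s'\le s).
\]
Letting $s'\to s$ gives $y\cdot\nabla_xD(x)\ge\eta$. By \eqref{eq:supp}, $v\cdot\nabla_xD(x)>0$ on the support of $W$, so $v$ is incoming. Thus $\int\!\int_{\Sigma_+}\varphi\to0$. The divergence theorem and $Y\varphi\ge0$ now give
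\begin{equation}\label{eq:flux}
\limsup_{\ell\to0}\int\!\!\int_{\Sigma_-}\varphi\le\int_\cO W\Big|_{s=s_1}\le C|\cV_j| .
\end{equation}

\step{Step 4: The energy estimate.}
Use \eqref{eq:green} with $\beta=\br U^p$ and this $\varphi$, starting at $s=2\rho$. We have $p\br U^{p-2}I\le D^2\beta\le p^2\br U^{p-2}I$. For $\delta\le1/(2p)$, Young's inequality bounds the collision and source terms by
\[
C\int\!\!\int\beta\big(\Lambda^4\varphi+|\nabla\varphi|_\sigma^2/\varphi\big).
\]
Since $\Psi$ does not depend on $v$, \eqref{eq:W} bounds the bracket by $C\rho^{-1}\varphi+C\one_{\cB'}$. The time interval has length at most $2\rho$. Gr\"onwall's inequality, \eqref{eq:crude} and $|\tau_-U|\le C_1$ give
\begin{equation}\label{eq:s4}
\int_\cO W\beta\Big|_{s=s_1}\le C\Big(\rho+\int\!\!\int_{\Sigma_-}\varphi+\int\!\!\int_\cO\beta\,Y\varphi+\int_\cO\beta\varphi\Big|_{s=2\rho}\Big).
\end{equation}
The second term on the right is controlled by \eqref{eq:flux}.

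For the third term, apply \eqref{eq:green} to $|U|^P$ and solve for $\int\!\int|U|^PY\varphi$. By \eqref{eq:W}, $\varphi+|\nabla\varphi|_\sigma\le Cr^{-10}$. So \eqref{eq:crude} and the bound on $\tau_-U$ control every other term of the formula by $C\Lambda^4r^{-10}\le Cr^{-11}$, uniformly in $\ell$. Since $Y\varphi\ge0$, H\"older's inequality and \eqref{eq:shadow} give
\[
\int\!\!\int_\cO\beta\,Y\varphi\le C\big(\eta\log(1/r)\big)^{0.99}(r^{-11})^{0.01}\le Cr^{1/4}.
\]

For the last term, suppose first that $j\ge2$. At a point of the support of $W$, choose $v_0\in\cV_j$ with $L|y-v_0|\le\eta$, using \eqref{eq:supp}. Put $s':=\rho(v_0)\in(\rho,2\rho]$. Since $s'<\bar\rho$, we have $d(s',v_0)=s'^{1/4}\le2\eta$. Hence
\[
\Psi(2\rho,y)\le d(s',y)\le3\eta .
\]
At $s=2\rho$, the function $\varphi$ therefore vanishes outside $\{-\eta<\Psi\le3\eta\}$. By \eqref{eq:slab}, \eqref{eq:crude} and H\"older's inequality, the last term in \eqref{eq:s4} is at most $C\eta^{0.99}(r^{-9})^{0.01}\le Cr^{1/4}$.

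Now let $j=1$, so that $2\rho=\bar\rho$. If $\bar\rho=t_0$, the last term is evaluated at $t=0$ and is bounded by $C$. Otherwise $r\simeq\Lambda^{-100}$, and H\"older's inequality bounds it by $C(r^{-9})^{0.01}\le C\Lambda^9$.

\step{Step 5: Summation.}
Let $\ell\to0$ in \eqref{eq:s4}, and insert the result in \eqref{eq:s2}. We obtain
\[
\int_{\cV_j}|U(t_0,x_0,v)|^p\,dv\le C\Lambda^{14}\big(|\cV_j|+2^{-j/8}+\Lambda^9\one_{\{j=1\}}\big).
\]
Summing over $j$ proves the proposition.
\end{proof}

\section{Continuous Dependence and Uniqueness}

We return to the exponents fixed in \eqref{eq:k} and \eqref{eq:mp}, and put
\[
P:=100p,\qquad m_1:=m+30/p,\qquad m_2:=m+15/p .
\]
Then $(k-\gamma'-m_1)P\ge100$ and $m_2=m_1-1500/P$. Also $|h|_X\le C\|h\|_{m_2}\le C\|h\|_k$.

\begin{proposition}\label{prop:stab}
There are $\eps,\lambda,C_*>0$, independent of $T$, such that the following holds. Let $F$ and $\wt F$ be weak solutions on $[0,T]$ whose data satisfy Assumption~\ref{ass}. If $\|F-\mu\|_k$, $\|\wt F-\mu\|_k$ and $\|\sm\|_k$ are at most $\eps$, then \eqref{eq:lip} holds for $t\le T$.
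\end{proposition}

\begin{proof}
Let $h:=F-\wt F$ and $\wt u:=\wt F-\mu$. Then
\begin{align*}
Yh&=Q(F,h)+Q(h,\mu)+Q(h,\wt u),\\
Y\wt u&=Q(F,\wt u)-Q(h,\wt u)+Q(\wt u,\mu),\\
\tau_-h&=\iota\cM J[h]+\sm J[h]+(\sM-\wt\sM)J[\wt F]+\sG-\wt\sG .
\end{align*}
Let $\lambda\le1$ be the constant $\lambda_0$ of Proposition~\ref{prop:lin} for the weight $\la^{m_2}$. Put
\[
N:=\sup_{t<T}e^{\lambda t}\|h(t)\|_X<\infty,\qquad\cD:=\|h(0)\|_k+\|e^{\lambda t}(\sM-\wt\sM)\|_k+\|e^{\lambda t}(\sG-\wt\sG)\|_k .
\]
It suffices to prove $N\le C\cD$, and we may assume $N>0$. We will write $h=h_1+h_2+h_3$. Fix $K:=K_0+1$, with $K_0$ from Lemma~\ref{lem:LP} for $q=m_1$.

\step{The part generated by $Q(h,\wt u)$.}
Use Lemma~\ref{lem:exist} to solve
\[
Yh'=Q(F,h')-Kh'+Q(h,\mu)+Kh,\qquad h'(0)=h(0),\qquad\tau_-h'=\tau_-h .
\]
Then $h_1:=h-h'$ belongs to $\cH_T^k$, and
\[
Yh_1=Q(F,h_1)-Kh_1+Q(h,\wt u),\qquad h_1(0)=0,\qquad\tau_-h_1=0 .
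\]
For a small $\vartheta>0$, set $U=(U_1,U_2):=\eps^{-1}(\vartheta e^{\lambda t}h_1/N,\ \wt u)$. Then
\[
YU=Q(F,U)-(K-\lambda)U+\dv E+S,
\]
where
\[
E_1=\frac{\vartheta e^{\lambda t}}N(a_h\nabla U_2-b_hU_2),\qquad E_2=-(a_h\nabla U_2-b_hU_2),\qquad S=\big(0,\ Q(U_2,\mu)+(K-\lambda)U_2\big).
\]
We have $\|U_2\|_k\le1$ and $|h|_X\le\min\{Ne^{-\lambda t},C\eps\}$. Lemma~\ref{lem:coef} gives
\[
|E|_{\sigma^{-1}}\le C(\vartheta+\eps)|\nabla U|_\sigma+C\la^{\gamma'-k},\qquad|S|\le C\la^{-k}.
\]
The initial and incoming values of $U$ are bounded by $\la^{-k}$.

Fix $\vartheta$ small, and let $\eps$ be small. Lemma~\ref{lem:LP} applies with $q=m_1$, and its right side is bounded by a constant. Consequently, for every $v_*\in\mathbb Z^3$, the function $\br{v_*}^{m_1}U$ satisfies the hypotheses of Proposition~\ref{prop:max}. The constant $C_1$ is independent of $v_*$, $T$, $N$ and $\eps$. The balls $B_1(v_*)$ cover $\R^3$, so
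\[
|U(t,x,\cdot)|_X^p\le C\sum_{v_*\in\mathbb Z^3}\br{v_*}^{23-(m_1-m)p}\le C .
\]
Together with the $L^P$ bound, this gives
\begin{equation}\label{eq:h1}
\sup_te^{\lambda t}\big(\|h_1(t)\|_X+\|\la^{m_1}h_1(t)\|_{L^P(\cO)}\big)\le C\eps N .
\end{equation}

\step{The remaining parts.}
We have $Yh'=Q(F,h')+Q(h',\mu)+S_1$, where $S_1:=Kh_1+Q(h_1,\mu)$. By Lemma~\ref{lem:coef} and \eqref{eq:h1}, $e^{\lambda t}\|\la^{m_1}S_1(t)\|_{L^P}\le C\eps N$. Let $h_2$ solve
\[
Yh_2=Q(F,h_2)-Kh_2+S_1,\qquad h_2(0)=0,\qquad\tau_-h_2=0 .
\]
Lemma~\ref{lem:smooth}, applied to $e^{\lambda t}h_2$, gives
\begin{equation}\label{eq:h2}
\|e^{\lambda t}h_2\|_{m_2}\le C\eps N .
\end{equation}

Finally, $h_3:=h'-h_2$ satisfies $h_3(0)=h(0)$ and
\[
Yh_3=Q(F,h_3)+Q(h_3,\mu)+\big(Kh_2+Q(h_2,\mu)\big),\qquad\tau_-h_3=\iota\cM J[h_3]+g_3,
\]
where
\[
g_3:=\iota\cM J[h_1+h_2]+\sm J[h]+(\sM-\wt\sM)J[\wt F]+\sG-\wt\sG .
\]
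By Lemma~\ref{lem:green}, the norm $\|\cdot\|_X$ bounds the flux. So \eqref{eq:h1} and \eqref{eq:h2} give $\|e^{\lambda t}g_3\|_{m_2}\le C(\eps N+\cD)$. In a closed container $h$ has zero mass, and hence
\[
e^{\lambda t}\Big|\int_\cO h_3\Big|=e^{\lambda t}\Big|\int_\cO(h_1+h_2)\Big|\le C\eps N .
\]
Apply Proposition~\ref{prop:lin} to $e^{\lambda t}h_3$, with the weight $\la^{m_2}$. It yields $\|e^{\lambda t}h_3\|_{m_2}\le C(\eps N+\cD)$.

Adding the three estimates gives $N\le C\eps N+C\cD$. The first term on the right is absorbed for small $\eps$.
\end{proof}

\section{Proof of the Main Results}

\begin{proof}[Proof of Theorem~\ref{thm}]
Take for $\lambda$ the smaller of the rates in \eqref{eq:apriori} and Proposition~\ref{prop:stab}. Take $C_*\ge1$ larger than the corresponding constants, and then $\eps_*$ small. Recall that $\|\cdot\|_k\le C\|\cdot\|_\omega$.

\step{Existence and part (i).}
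These are Proposition~\ref{prop:glob}. Interior H\"older continuity follows from Lemma~\ref{lem:camp}.

\step{Part (ii).}
By Lemma~\ref{lem:small}, any weak solution $\wt F$ with the same data satisfies $\|\wt F-\mu\|_k\le C\eps_*$. Proposition~\ref{prop:stab} then gives $\wt F=F$.

\step{Part (iii).}
Estimate \eqref{eq:lip} follows from \eqref{eq:decay} and Proposition~\ref{prop:stab}. Now let a sequence of data converge almost everywhere. The limit satisfies the hypotheses of the theorem. Denote the solutions by $F_j$ and $F$, and put $h_j:=F_j-F$. By Lemma~\ref{lem:cpt} and part (ii), $h_j\to0$ locally uniformly in $(0,T)\times\cO$. Hence $|h_j(t,x,\cdot)|_X\to0$ pointwise and boundedly.

Let $\varphi\in C_c^\infty(\cO)$. Apply \eqref{eq:green} to $Yh_j=Q(F_j,h_j)+Q(h_j,F)$, with $\beta=h_j^2$ and test function $\varphi^2$. By Lemma~\ref{lem:coef},
\[
\sup_{t\le T}\int_\cO h_j^2\varphi^2\le\int_\cO h_j(0)^2\varphi^2+C_\varphi\int_0^T\!\!\int_{\operatorname{supp}\varphi}\Big(h_j^2+|h_j|_X^2\,(1+|\nabla F|^2)\Big).
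\]
The right side tends to zero by dominated convergence. Since $\|h_j\|_k$ is bounded, $h_j\to0$ in $C([0,T];L^2(\cO))$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Let $F^0$ be the solution with initial value $\mu$. Proposition~\ref{prop:stab}, applied to $F^0$ and $F^0(\cdot+s)$, gives
\[
\|F^0(t+s)-F^0(t)\|_X\le Ce^{-\lambda t}\qquad(s,t\ge0).
\]
So $F^0(t)$ converges in $\|\cdot\|_X$ to some $F_\infty\ge0$. This limit inherits the bound \eqref{eq:decay} and, in a closed container, the mass $|\Om|$. Lemma~\ref{lem:cpt}, applied to the translates $F^0(\cdot+j)-\mu$, shows that $F_\infty$ is a weak solution. Uniqueness and exponential convergence follow by applying Proposition~\ref{prop:stab} with $\wt F=F_\infty$.
\end{proof}

\end{document}
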